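\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\dd}{\mathsf d}
\newcommand{\kk}{\mathsf k}
\newcommand{\hh}{\mathsf h}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{The Shannon mutual information of the XX chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cut a periodic XX chain of length $L$ into two arcs and measure all the spins of its ground state. Alcaraz and Rajabpour conjectured that the mutual information between the two arcs is, to leading order, one quarter of the logarithm of the chord joining the cuts. We prove this with an error $O((\log\log L)^2)$, and obtain the same law for the circular $\beta$--ensemble with any $\beta>0$. The coefficient is computed from the $2\times2$ Fourier symbol of a stationary tail field attached to a cut. As an application, we find the logarithmic term in the block entropy of the discrete sine process.
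\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

This paper asks how much one part of a one-dimensional log-gas reveals about another part.

Let $\om$ be a random point configuration and let $\om_A$ be its restriction to a set $A$. The \emph{mutual information} $I(\om_A;\om_B)$ is the relative entropy of the law of the pair $(\om_A,\om_B)$ with respect to the product of its marginals. On a finite lattice it equals $H(\om_A)+H(\om_B)-H(\om_{A\cup B})$, where $H$ is the Shannon entropy. For a Markov chain with finitely many states, the mutual information of two adjacent blocks stays bounded as the blocks grow.

Critical quantum spin chains behave differently. Take the ground state of a periodic chain with $L$ sites, measure every spin, and let $A$ and $B$ be complementary arcs with $\ell$ and $L-\ell$ sites. Alcaraz and Rajabpour \cite{AR} conjectured that
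\begin{equation}\label{conj}
I(\om_A;\om_B)\approx\frac c4\,\log\Big(\frac L\pi\sin\frac{\pi\ell}L\Big)+\mathrm{const},
\end{equation}
where $c$ is the central charge of the chain. Their evidence was numerical, together with a computation for a chain of harmonic oscillators, where the measure is Gaussian. St\'ephan \cite{S} derived \eqref{conj} for the free boson theory, $c=1$, by conformal field theory arguments. He also found numerically that for the Ising chain one must replace $c=\frac12$ by about $0.48$, so the coefficient is a delicate matter.

We know of no proof of \eqref{conj} for a spin chain, even for the simplest one with $c=1$, the XX chain. Standard tools leave a wide gap. The mutual information is at most the entanglement entropy, which for the infinite XX chain grows like $\frac13\log\ell$, see \cite{JK}. It is at least the entropy of the number of up spins in $A$, which is only of order $\log\log\ell$, cf. \cite{CL}.

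Our starting point is an idea of Cuenca, Gorin and Olshanski \cite{CGO}, who studied determinantal processes accumulating at the origin from both sides. On a logarithmic scale the two sides become two copies of a line. The process then has a stationary \emph{tail}, the Fourier transform turns the tail into a $2\times2$ matrix function, and properties of the original measure can be deduced from the tail. We apply this point of view at a cut of the circle. Particles do not accumulate there, but their fluctuations do: every scale contributes equally. The tail is now a Gaussian field on $\R\sqcup\R$, and its symbol yields the coefficient in \eqref{conj}.

\subsection{The measures}\label{sec:models}

Let $L$ be a positive integer and regard $\T_L:=\R/L\Z$ as a round circle of perimeter $L$. The chordal distance on it is
$$
\dd(x,y):=\frac L\pi\Big|\sin\frac{\pi(x-y)}L\Big|.
$$
For an arc $J$, let $c(J)$ be the chordal distance between its ends. We treat two models.

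The \emph{XX measure} lives on the $N$--point subsets of $\Z/L\Z\subset\T_L$ and is given by
\begin{equation}\label{XX}
\operatorname{Prob}(\om)=L^{-N}\prod_{\{x,y\}\subset\om}\big|e^{2\pi ix/L}-e^{2\pi iy/L}\big|^2 .
\end{equation}
It is the law of the set of up spins in the ground state of $-\sum_x(\si^1_x\si^1_{x+1}+\si^2_x\si^2_{x+1})$ with $N$ up spins, see e.g. \cite{SFMP}. We fix $\varepsilon>0$, assume $\varepsilon L\le N\le(1-\varepsilon)L$, and put $\beta:=2$. The \emph{cut points} of this model are the half-integers.

The \emph{circular $\beta$--ensemble}, $\beta>0$, consists of $N=L$ points of $\T_L$ with density proportional to $\prod_{\{x,y\}\subset\om}\dd(x,y)^\beta$. It is the squared ground state of the Calogero--Sutherland gas. Here every point of $\T_L$ is a cut point.

Constants in $O(\cdot)$, and those denoted by $C$, depend only on $\varepsilon$ or $\beta$. We always assume that $L$ is large.

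\subsection{Summary of results}

\subsubsection{Two complementary arcs}

\begin{theorem}[a special case of Theorem \ref{thm:main} below]\label{thm1}
In both models, if two cut points divide the circle into arcs $A$ and $B$ of lengths $\ell\ge1$ and $L-\ell\ge1$, then
$$
I(\om_A;\om_B)=\frac14\log\Big(\frac L\pi\sin\frac{\pi\ell}L\Big)+O\big((\log\log L)^2\big).
$$
\end{theorem}

This proves the conjectured leading behavior for the XX chain, and shows that in the Calogero--Sutherland gas the coefficient does not depend on the interaction. We do not prove the finer part of \eqref{conj}, namely that the remainder converges to a constant. In particular, when $\ell$ is proportional to $L$, the factor $\sin(\pi\ell/L)$ is within our error term.

\subsubsection{Two arbitrary arcs}

Let $A,B$ be disjoint arcs whose ends are cut points. Let $J_1,J_2$ be the two gaps between them, possibly of length zero. Define the regularized cross-ratio
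\begin{equation}\label{chi}
\chi(A,B):=\frac{c(A)\,c(B)}{(1+c(J_1))(1+c(J_2))}.
\end{equation}

\begin{theorem}[see Theorem \ref{thm:main} below]\label{thm2}
In both models, uniformly in $A$ and $B$,
$$
I(\om_A;\om_B)=\tfrac18\log(1+\chi(A,B))+O\big((\log\log L)^2\big).
$$
\end{theorem}

For complementary arcs $\chi=c(A)^2$, which gives Theorem \ref{thm1}.

The proof has three parts. First, we reveal noisy values of a few linear statistics of $\om_A$, and show that little dependence between $\om_A$ and its complement is left. This uses the argument behind the thermal area law of \cite{WVHC}, applied conditionally; removing correlations by a noisy observation is a known device, see \cite{E}. Second, we show that these noisy statistics are Gaussian in the sense of relative entropy. Third, we estimate the Gaussian mutual information by means of the symbol.

\subsubsection{The discrete sine process}

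The \emph{discrete sine process} of density $\rho\in(0,1)$ is the determinantal process on $\Z$ with kernel $\sin(\pi\rho(x-y))/(\pi(x-y))$. Let $H_\ell$ be the entropy of its restriction to $\ell$ consecutive sites. The entropy of stationary determinantal processes was investigated by Lyons and Steif \cite{LS}.

\begin{theorem}[see Theorem \ref{thm:sine} below]\label{thm3}
As $\ell\to\infty$, we have $H_\ell=\hh(\rho)\,\ell+\frac18\log\ell+O((\log\log\ell)^2)$, where
\begin{equation}\label{rate}
\hh(\rho)=\rho(1-\rho)\log(2\pi)+\frac2{\pi^2}\sum_{t\ge1}\frac{\sin^2(\pi\rho t)}{t^2}\log t .
\end{equation}
\end{theorem}

The new point is the logarithmic term. Formula \eqref{rate} comes from an elementary computation with \eqref{XX}, of a kind familiar in physics, cf. \cite{SFMP}.

\subsection{Organization of the article}

Section \ref{sec:prelim} contains variance bounds and the logarithmic coordinates. The tail field and its symbol are studied in Section \ref{sec:tail}. Section \ref{sec:clt} compares linear statistics with the tail field, and Section \ref{sec:suff} reduces the whole configuration to linear statistics. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:main} and \ref{sec:sine}. One estimate for the circular $\beta$--ensemble is deferred to Appendix \ref{app}.

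\section{Variance bounds and logarithmic coordinates}\label{sec:prelim}

\subsection{Notation}

Throughout the paper,
$$
T:=\log L,\qquad \si:=T^{-5},\qquad R:=T^\kappa,
$$
where $\kappa$ is an absolute constant fixed in Proposition \ref{prop:clt}. We write $u\prec v$ if $u\le T^{a}v$ for all large $L$, with an absolute exponent $a$ that does not depend on $\kappa$. The total variation of a function $f$ is $V(f)$. The letter $Z$, with or without indices, denotes standard Gaussian noise independent of everything else.

We use the chain rule and the data processing inequality for mutual information and for the relative entropy $D(\cdot\Vert\cdot)$. We also use that $I(W,Y;Y')\le H(W)+I(Y;Y')$ for discrete $W$, and that $H(W)\le\frac12\log(2\pi e(\Var W+\frac1{12}))$ for integer-valued $W$. See \cite{PW} for these facts.

\subsection{Linear statistics}

For a real function $f$ on $\T_L$, put
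$$
X_f:=\sum_{x\in\om}f(x)-\E\sum_{x\in\om}f(x).
$$

\begin{lemma}\label{lem:var}
If $J$ is an arc of length $r$ with one end at a cut point, then $\Var|\om_J|\le C\log(1+r)$. Consequently, $\|X_f\|_2\le C\sqrt T\,V(f)$ for every Lipschitz function $f$.
\end{lemma}

\begin{proof}
The XX measure is determinantal, with the projection kernel
\begin{equation}\label{ringkernel}
K(x,y)=\frac{\sin(\pi N(x-y)/L)}{L\sin(\pi(x-y)/L)},\qquad 1\le x,y\le L,\qquad |K(x,y)|\le\frac1{\pi\dd(x,y)} .
\end{equation}
The arc $J$ contains at most $2r$ sites, and $\Var|\om_J|=\sum_{x\in J,\,y\notin J}K(x,y)^2$. The first claim follows.

For the circular $\beta$--ensemble, Najnudel and Vir\'ag \cite{NV} proved that $\Var|\om_J|\le C\log(2+r)$ for all arcs. If $r\le1$, an arc of unit length contains $\lfloor1/r\rfloor$ disjoint translates of $J$. Rotation invariance gives $\lfloor1/r\rfloor\,\E|\om_J|^2\le C$, as required.

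Finally, let $h(x)$ count the particles between a fixed cut point and $x$. The total number of particles is not random, so $X_f=-\int f'(x)(h(x)-\E h(x))\,dx$. Apply Minkowski's inequality.
\end{proof}

\subsection{Logarithmic coordinates}

Fix two distinct points $a,b\in\T_L$ and set
$$
c:=\dd(a,b),\qquad s(x):=\log\frac{\dd(x,a)}{\dd(x,b)} .
$$
The function $s$ maps each of the two open arcs with ends $a,b$ monotonically onto $\R$. It therefore identifies $\T_L\setminus\{a,b\}$ with $\R\sqcup\R$. We need three properties of $s$.

\smallskip
1. If $x$ and $y$ lie on different arcs, Ptolemy's theorem gives
\begin{equation}\label{ptolemy}
\dd(x,y)=c^{-1}\,\dd(x,b)\,\dd(y,b)\,\big(e^{s(x)}+e^{s(y)}\big).
\end{equation}

\smallskip
2. If $s(x)=-u<0$, the triangle inequality gives
\begin{equation}\label{distance}
\frac c{e^u+1}\le\dd(x,a)\le\frac c{e^u-1}.
\end{equation}
The same bounds hold for $\dd(x,b)$ if $s(x)=u>0$.

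\smallskip
3. We have $|s'(x)|=c/(\dd(x,a)\dd(x,b))$, and this function is convex on each arc. Let $F$ be a Lipschitz function supported in a compact interval, and let $J$ be the preimage of this interval in one of the arcs. Let $f=F\circ s$ on $J$ and $f=0$ elsewhere. Convexity bounds the variation of $s'$ on $J$ by $2\sup_J|s'|$, and $\sup|F'|\le\frac12V(F')$. Hence
\begin{equation}\label{compose}
V(f)=V(F),\qquad V(f')\le2V(F')\sup_J|s'| .
\end{equation}

\section{The tail field}\label{sec:tail}

\subsection{Definition and symbol}

For real Lipschitz functions on $\T_L$, with Fourier coefficients $f_k$, $g_k$, let
$$
\EE(f,g):=\sum_{k\in\Z}|k|f_k\overline{g_k}=\frac1{4\pi^2}\iint\frac{(f(x)-f(y))(g(x)-g(y))}{\dd(x,y)^2}\,dx\,dy .
$$
Let $(G_f)$ be the centered Gaussian family with covariance $\frac2\beta\EE(f,g)$. The double integral is invariant under M\"obius maps.

Let $A,B$ be disjoint closed arcs with gaps $J_1,J_2$. Their \emph{modulus} is the number $\La>0$ defined by
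\begin{equation}\label{modulus}
\sinh^2\frac\La2=\frac{c(A)c(B)}{c(J_1)c(J_2)} .
\end{equation}
Comparing cross-ratios, we see that some M\"obius map $\mathfrak m$ of the circle onto $\R\cup\{\infty\}$ takes $A$ to $[1,e^\La]$ and $B$ to $[-e^\La,-1]$. Up to an additive constant, $\log|\mathfrak m|$ is the logarithmic coordinate with $a=\mathfrak m^{-1}(0)$, $b=\mathfrak m^{-1}(\infty)$.

For $F$ supported in $[0,\La]$, let $F^+$ equal $F(\log|\mathfrak m|)$ on $A$ and zero elsewhere. Define $F^-$ in the same way with $B$. We call the family $(G_{F^+},G_{F^-})$ the \emph{tail field}. Put
$$
\widehat F(\xi):=\int F(s)e^{-i\xi s}ds,\qquad
\langle F,F_1\rangle_u:=\int u(\xi)\widehat F(\xi)\overline{\widehat F_1(\xi)}\,\frac{d\xi}{2\pi}.
$$

\begin{proposition}\label{prop:symbol}
The tail field is the restriction of a stationary field on $\R\sqcup\R$ with symbol
$$
\frac{w(\xi)}{\beta\pi^2}\begin{pmatrix}1&-r(\xi)\\-r(\xi)&1\end{pmatrix},
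\qquad w(\xi):=\pi\xi\coth\pi\xi,\quad r(\xi):=\frac1{\cosh\pi\xi}.
$$
That is, $\beta\pi^2\,\E\, G_{F^\pm}G_{F_1^\pm}=\langle F,F_1\rangle_w$ and $\beta\pi^2\,\E\, G_{F^+}G_{F_1^-}=-\langle F,F_1\rangle_{wr}$.
\end{proposition}

\begin{proof}
Transfer $\EE$ to the real line and substitute $x=\pm e^s$, $y=\pm e^{s'}$. With $u=s-s'$, the measure $dx\,dy/(x-y)^2$ becomes $ds\,ds'/(4\sinh^2(u/2))$ when the signs agree. When they differ it becomes $\kk(u)\,ds\,ds'$, where
\begin{equation}\label{kk}
\kk(u):=\frac1{4\cosh^2(u/2)} .
\end{equation}
We have the classical integrals
$$
\int_\R\frac{1-\cos\xi u}{4\sinh^2(u/2)}\,du=w(\xi)-1,\qquad
\int_\R\kk(u)e^{i\xi u}du=\frac{\pi\xi}{\sinh\pi\xi}=w(\xi)r(\xi).
$$
For $f=F^++F_1^-$, Plancherel's theorem now gives
$$
4\pi^2\EE(f,f)=2\langle F,F\rangle_w+2\langle F_1,F_1\rangle_w-4\langle F,F_1\rangle_{wr}.\qedhere
$$
\end{proof}

\subsection{The mutual information of the tail field}

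Two jointly Gaussian variables with correlation $\pm\mu$ have mutual information $\Phi(\mu):=-\frac12\log(1-\mu^2)$. For Gaussian vectors one sums $\Phi$ over the canonical correlations, see \cite{GY}. The coefficient in our theorems is
\begin{equation}\label{eighth}
\int_\R\Phi(r(\xi))\,\frac{d\xi}{2\pi}=-\frac1{\pi^2}\int_0^\infty\log\tanh u\,du=\frac18 .
\end{equation}
Note that $\beta$ has disappeared.

\begin{proposition}\label{prop:upper}
Let $(f_i)$ and $(g_j)$ be finite families of Lipschitz functions supported in $A$ and in $B$, respectively. Then $I((G_{f_i});(G_{g_j}))\le\La/8+C$.
\end{proposition}

\begin{proof}
Enlarging the families, we may assume that they are $(F_i^+)$ and $(F_i^-)$, where the $F_i$ form a basis of a finite-dimensional real space. Choose this basis orthonormal for $\langle\,,\rangle_w$ and orthogonal for $\langle\,,\rangle_{wr}$. The mutual information is then $\sum_i\Phi(\mu_i)$ with $\mu_i=\langle F_i,F_i\rangle_{wr}$. As $\Phi$ is convex, Jensen's inequality gives
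\begin{equation}\label{jensen}
\sum_i\Phi(\mu_i)\le\int\Phi(r(\xi))\,w(\xi)\sum_i|\widehat F_i(\xi)|^2\,\frac{d\xi}{2\pi}.
\end{equation}
The sum on the right is the maximum of $|\widehat F(\xi)|^2$ over complex linear combinations $F$ of the $F_i$ with $\langle F,F\rangle_w=1$. Fix such an $F$.

Let $\lambda(u):=\pi^{-1}(e^u-1)^{-1/2}$ for $u>0$, and $\lambda(u):=0$ otherwise. By the beta integral,
$$
\widehat\lambda(\xi)=\frac{\Gamma(\frac12+i\xi)}{\sqrt\pi\,\Gamma(1+i\xi)},\qquad |\widehat\lambda(\xi)|^2=\frac1{w(\xi)}\quad(\xi\in\R).
$$
In the half-plane $\operatorname{Im}\xi\le0$, the function $1/\widehat\lambda$ is holomorphic and is $O((1+|\xi|)^{1/2})$. Both $F$ and $F'$ lie in $L^2(0,\infty)$. By the Paley--Wiener theorem, $\widehat F/\widehat\lambda=\widehat g$ for some $g\in L^2(0,\infty)$. We have $\|g\|_2=1$ and $F=\lambda*g$. Since $F$ is supported in $[0,\La]$,
$$
\widehat F(\xi)=\int_0^\La g(u)e^{-i\xi u}\Big(\int_0^{\La-u}\lambda(v)e^{-i\xi v}dv\Big)du .
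$$
The inner integral has modulus at most $w(\xi)^{-1/2}+Ce^{-(\La-u)/2}$. The Cauchy--Schwarz inequality and $w\ge1$ yield $|\widehat F(\xi)|^2\le\La/w(\xi)+C$. Insert this in \eqref{jensen} and use \eqref{eighth} and $\int\Phi(r)w<\infty$.
\end{proof}

\begin{proposition}\label{prop:lower}
Assume $1\le\La\le3T$. For $1\le j\le\lceil T^2\rceil$, let $F_j(s):=\sqrt{2/\La}\,\sin(\pi js/\La)$ on $[0,\La]$, extended by zero. Then
$$
I\big((G_{F_j^+}+\si Z_j^+);(G_{F_j^-}+\si Z_j^-)\big)\ge\La/8-C\log T .
$$
\end{proposition}

\begin{proof}
The $F_j$ are orthonormal in $L^2$. The canonical correlations $\mu_1\ge\mu_2\ge\dots$ are therefore the eigenvalues of $\langle\,,\rangle_{wr}$ relative to $\langle\,,\rangle_{w+\tau}$ on their span, where $\tau:=\beta\pi^2\si^2$.

Let $F$ be a combination of $F_1,\dots,F_j$ with $\|F\|_2=1$. Under the probability measure $|\widehat F|^2d\xi/2\pi$, the mean of $\xi^2$ is $\|F'\|_2^2\le\xi_j^2$, where $\xi_j:=\pi j/\La$. The formulas
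$$
wr=\prod_{k\ge1}\Big(1+\frac{\xi^2}{k^2}\Big)^{-1},\qquad w=1+\sum_{k\ge1}\frac{2\xi^2}{k^2+\xi^2}
$$
show that, as functions of $\xi^2$, $wr$ is convex and decreasing, while $w$ is concave and increasing. Thus $\langle F,F\rangle_{wr}\ge w(\xi_j)r(\xi_j)$ and $\langle F,F\rangle_w\le w(\xi_j)$. The min--max principle gives $\mu_j\ge r(\xi_j)/(1+\tau)$.

It follows that $1-\mu_j^2\le\tanh^2(\pi\xi_j)+2\tau$, and so $\Phi(\mu_j)\ge-\log\tanh(\pi\xi_j)-C\tau\La^2$. The error terms sum to $o(1)$. By monotonicity and \eqref{eighth},
$$
-\sum_{j}\log\tanh(\pi\xi_j)\ge-\int_1^{T^2}\log\tanh\frac{\pi^2y}\La\,dy\ge\frac\La8-C\log T.\qedhere
$$
\end{proof}

\section{Limit from linear statistics to the Gaussian field}\label{sec:clt}

\begin{definition}
A family of real Lipschitz functions $f^1,\dots,f^n$ on $\T_L$ is \emph{admissible} if $n\le T^5$ and each member $f$ satisfies $V(f)\le T^5$ and $V(f')\le T^5/R$.
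\end{definition}

For such a family, write $X:=(X_{f^i})$ and $G:=(G_{f^i})$, and let $\Sigma$ be the covariance matrix of $G$.

\begin{proposition}\label{prop:clt}
The absolute constant $\kappa$ can be chosen so that the following holds. Split an admissible family into two groups. Then the mutual information between the two parts of $X+\si Z$ differs by $O(1)$ from that between the two parts of $G+\si Z$.
\end{proposition}

\begin{proof}
Let $p$ and $\gamma$ be the densities of $X+\si Z$ and $G+\si Z$. Let $\eta$ be the larger of two numbers: the total variation distance between $p$ and $\gamma$, and $\max_{i,j}|\E X_iX_j-\Sigma_{ij}|$. In Steps 1 and 2 we show that, for large $\kappa$,
\begin{equation}\label{eta}
\eta\prec R^{-1/2}.
\end{equation}

\emph{\textbf{Step 1.}} We pass to trigonometric polynomials.

Put $k_*:=\lfloor L/\sqrt R\rfloor$. The Jackson kernel is a probability density on $\T_L$ which is a trigonometric polynomial of degree at most $k_*$ and has first absolute moment $O(\sqrt R)$. Let $f^*$ be the convolution of a member $f$ of the family with this kernel. Then
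$$
V(f^*)\le V(f),\qquad V(f-f^*)\le C\sqrt R\,V(f')\prec R^{-1/2}.
$$
The Fourier coefficients of any $g$ satisfy $|g_k|\le\min(V(g)/|k|,\,LV(g')/k^2)$. Hence $\EE(g,g)\le CT\,V(g)^2+CV(g')^2$. Together with Lemma \ref{lem:var}, this shows that
$$
\|X_f\|_2,\ \|G_f\|_2\prec1,\qquad \|X_f-X_{f^*}\|_2,\ \|G_f-G_{f^*}\|_2\prec R^{-1/2}.
$$
The total variation distance between the laws of $y+\si Z$ and $y'+\si Z$ is at most $|y-y'|/\si$. So it suffices to prove \eqref{eta} when the $f^i$ are trigonometric polynomials of degree at most $k_*$ with $V(f^i)\le T^5$ and $\|\Sigma\|\prec1$.

\emph{\textbf{Step 2.}} For the circular $\beta$--ensemble this is Lemma \ref{lem:beta}. Consider the XX measure.

Let $m$ be the largest even integer not exceeding $\varepsilon\sqrt R$, so that $mk_*\le\min(N,L-N)$. Fix $t\in\R^n$ and $j\le m$. The product of $\langle t,X\rangle^j$ and the weight \eqref{XX} is a trigonometric polynomial of degree at most $mk_*+N-1<L$ in each particle. Its average over the lattice thus equals its average over the circle. In other words, $\E\langle t,X\rangle^j$ may be computed for the eigenvalues of a Haar unitary matrix $U$ of size $N$.

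Diaconis and Evans \cite{DE} proved that
$$
\E\prod_k(\operatorname{Tr}U^k)^{a_k}\overline{(\operatorname{Tr}U^k)^{b_k}}=\prod_k\mathbf 1_{a_k=b_k}k^{a_k}a_k!\qquad\text{if }\ \sum_k ka_k\le N,\ \ \sum_k kb_k\le N .
$$
These are Gaussian moments, so $\langle t,X\rangle$ and $\langle t,G\rangle$ have equal moments up to order $m$. In particular, the covariances agree. With $v:=\langle t,\Sigma t\rangle$, Taylor's formula gives
$$
\big|\E e^{i\langle t,X\rangle}-\E e^{i\langle t,G\rangle}\big|\le\frac{2\,\E\langle t,G\rangle^m}{m!}\le2\Big(\frac{ev}m\Big)^{m/2}.
$$
This is at most $2e^{-m}$ when $|t|^2\le t_0^2:=e^{-3}m/(1+\|\Sigma\|)$. By Fourier inversion, for large $\kappa$,
$$
\sup|p-\gamma|\le2\si^{-n}\big(e^{-m}+e^{-\si^2t_0^2/4}\big)\le e^{-R^{1/4}} .
$$
The cube $[-R,R]^n$ has volume $\exp(n\log2R)$, where $n\log2R\prec1$. By Chebyshev's inequality, $p$ and $\gamma$ have mass $\prec R^{-2}$ outside this cube. This proves \eqref{eta}.

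\emph{\textbf{Step 3.}} We bound the relative entropy.

By \eqref{eta}, we can fix $\kappa$ so that $\eta$ is below any prescribed negative power of $T$. Let $Q(y):=\langle y,(\Sigma+\si^2)^{-1}y\rangle$. Then $|\E_pQ-\E_\gamma Q|\le1$ and $\E_\gamma Q=n$. The same holds for the corresponding forms of the two groups, with their own dimensions. Since $p\le(2\pi\si^2)^{-n/2}$,
$$
\log(p/\gamma)\le b+Q/2,\qquad b:=\tfrac12\log\det(1+\si^{-2}\Sigma)\prec1 .
$$
The set $\Omega:=\{p>2\gamma\}$ satisfies $p(\Omega)\le2\eta$. Put $M:=3n^2$. As $\E_\gamma Q^2\le M$, we have $\E_\gamma\min(Q,M)\ge n-1$. Therefore
$$
\E_p[Q\mathbf 1_\Omega]\le\E_pQ-\E_p\min(Q,M)+Mp(\Omega)\le2+3M\eta\le3,
$$
and $D(p\Vert\gamma)\le\log2+2\eta b+\frac32\le3$.

Let $p_1,p_2$ and $\gamma_1,\gamma_2$ be the marginals on the two groups. The mutual information under $p$ is
$$
D(p\Vert\gamma)-D(p_1\Vert\gamma_1)-D(p_2\Vert\gamma_2)+\E_p\log\frac\gamma{\gamma_1\gamma_2}.
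$$
All three relative entropies lie in $[0,3]$. The last term changes by at most $\frac32$ when $\E_p$ is replaced by $\E_\gamma$, and then it is the mutual information under $\gamma$.
\end{proof}

\section{Reduction of the configuration to linear statistics}\label{sec:suff}

\subsection{The summary of an arc}

Let $A$ be an arc whose ends $a,b$ are distinct cut points, and let $A^c$ be the complementary arc. We use the coordinate $s$ of Section \ref{sec:prelim}, with $c=c(A)$. Define the counting functions
$$
h(s):=|\{x\in\om_A:s(x)\le s\}|,\qquad h^c(s):=|\{x\in\om_{A^c}:s(x)\le s\}| .
$$

If $c\le10R$, put $S:=0$ and $W_A:=|\om_A|$, and let $Y_A$ be empty.

If $c>10R$, put $S:=\log(c/2R)\in(1,T)$. Divide $[-S,S]$ into $2\lceil T^3\rceil$ consecutive cells of equal length $\de$, and let $\bar h_j$ be the average of $h$ over the $j$-th cell. Then $\bar h_{j+1}-\bar h_j=\sum_{x\in\om}f^j(x)$. Here $f^j$ vanishes off $A$, and in the coordinate $s$ it is the tent function of height $1$ over the $j$-th and $(j+1)$-th cells. Put
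$$
W_A:=\big(|\om_A|,\lfloor\bar h_1/\si\rfloor\big),\qquad Y_A:=(X_{f^j}+\si Z_j)_j .
$$

In both cases we call $U_A:=(W_A,Y_A)$ the \emph{summary} of $A$. Note that in the variable $\pm e^s$ the nodes for $A$ and $A^c$ form a piece of the two-sided $q$-lattice of \cite{CGO}, with $q=e^{-\de}$.

By \eqref{distance}, points with $|s|\le S$ are at distance at least $R$ from $a$ and $b$. One of these two distances is at least $c/2$, so $|s'|\le2/R$ there. By \eqref{compose} and Lemma \ref{lem:var},
\begin{equation}\label{summary}
V(f^j)=2,\qquad V((f^j)')\le CT^3/R,\qquad H(W_A)\le C\log T .
\end{equation}

\subsection{The remaining dependence}

\begin{proposition}\label{prop:suff}
We have $I(\om_A;\om_{A^c}\mid U_A)\le C\log^2R$.
\end{proposition}

\begin{proof}
Let $(\om,Z)$ and $(\widetilde\om,\widetilde Z)$ be conditionally independent copies given $U_A$. Each of them has the original unconditional law. Put $\Delta:=h-\widetilde h$ and $\Delta^c:=h^c-\widetilde h^c$. The summary fixes the number of particles in each arc, so these step functions have compact support.

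\emph{\textbf{Step 1.}} We prove that, with $\kk$ as in \eqref{kk},
\begin{equation}\label{arealaw}
I(\om_A;\om_{A^c}\mid U_A)\le-\beta\,\E\iint\kk(s-s')\Delta(s)\Delta^c(s')\,ds\,ds' .
\end{equation}

Conditioning on $U_A$ multiplies the density of $\om$ by a function of $\om_A$ and fixes $|\om_A|$. By \eqref{ptolemy}, the conditional density of $(\om_A,\om_{A^c})$ is a function of $\om_A$, times a function of $\om_{A^c}$, times
$$
\prod_{x\in\om_A}\prod_{y\in\om_{A^c}}\big(e^{s(x)}+e^{s(y)}\big)^\beta .
$$
Let $\mathsf P$ be the conditional law of $(\om_A,\om_{A^c},\widetilde\om_A,\widetilde\om_{A^c})$. Let $\mathsf P'$ be obtained from it by exchanging the second and fourth entries. The first two factors cancel in $d\mathsf P/d\mathsf P'$, and integration by parts gives
$$
\log\frac{d\mathsf P}{d\mathsf P'}=\beta\iint\log(e^s+e^{s'})\,d\Delta(s)\,d\Delta^c(s')=-\beta\iint\kk(s-s')\Delta(s)\Delta^c(s')\,ds\,ds' .
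$$
Under $\mathsf P'$, the first two entries are independent and have the same marginals as under $\mathsf P$. By data processing, their mutual information under $\mathsf P$ is at most $D(\mathsf P\Vert\mathsf P')$. Averaging over $U_A$ gives \eqref{arealaw}. The bounds below show that the integral converges absolutely.

\emph{\textbf{Step 2.}} We estimate the part $|s|>S$ of \eqref{arealaw}.

For $s<0$, the number $h(s)$ counts particles in an arc starting at $a$. By \eqref{distance}, this arc has length at most $\pi c/(e^{|s|}-1)$. For $s>0$, the same is true of $|\om_A|-h(s)$ and an arc starting at $b$. The function $h^c$ is treated likewise. Lemma \ref{lem:var} shows that $\E\Delta(s)^2$ and $\E\Delta^c(s)^2$ are at most $CT$, and also at most $Cv(s)$, where
$$
v(s):=\log\Big(1+\frac c{e^{|s|}-1}\Big).
$$
Since $ce^{-S}\le10R$,
$$
\int_{|s|>S}v(s)\,ds\le2\int_0^\infty\log\Big(1+\frac{10R}{e^u-1}\Big)du\le C\log^2R .
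$$
For $|s'|\le S$ we have
$$
v(s')\le C\big(\log R+S-|s'|+\log^+(1/|s'|)\big),\qquad\int_{|s|>S}\kk(s-s')\,ds\le2e^{-(S-|s'|)} .
$$
Now use $\E|\Delta(s)\Delta^c(s')|\le C(v(s)+v(s'))$ and $\int\kk=1$. The part $|s|>S$ contributes at most $C\log^2R$.

\emph{\textbf{Step 3.}} We estimate the part $|s|\le S$, assuming $S>0$.

Let $\bar\Delta_j$ be the average of $\Delta$ over the $j$-th cell. The two copies have the same summary, so $|\bar\Delta_1|\le\si$ and $\bar\Delta_{j+1}-\bar\Delta_j=\si(\widetilde Z_j-Z_j)$. Thus $\|\bar\Delta_j\|_2\le CT^3\si=CT^{-2}$ for all $j$.

Put $\phi:=\kk*\Delta^c$. As $|\kk'|\le\kk$, both $\|\phi(s)\|_2$ and $\|\phi'(s)\|_2$ are at most $C\sqrt T$. On each cell, replace $\phi$ by its value at the left end. The total length of the cells is at most $2T$, and $\de\le T^{-2}$. Therefore
$$
\E\Big|\int_{-S}^S\Delta(s)\phi(s)\,ds\Big|\le2T\big(C\sqrt T\cdot T^{-2}+C\de T\big)\le C.\qedhere
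$$
\end{proof}

\section{The mutual information of two arcs}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A,B$ be disjoint arcs whose ends are cut points, and let $\chi$ be given by \eqref{chi}. In both models,
$$
-C\log\log L\le I(\om_A;\om_B)-\tfrac18\log(1+\chi)\le C(\log\log L)^2 .
$$
\end{theorem}

\begin{proof}
Recall that $\log R=\kappa\log\log L$. Form the summaries $U_A,U_B$ with independent noises.

\emph{\textbf{Step 1.}} We reduce the upper bound to linear statistics. By the chain rule,
$$
I(\om_A;\om_B)=I(U_A;U_B)+I(U_A;\om_B\mid U_B)+I(\om_A;\om_B\mid U_A).
$$
Here $\om_B$ is a function of $\om_{A^c}$, and $U_A$ is a function of $\om_{B^c}$ and independent noise. So Proposition \ref{prop:suff} bounds both conditional terms. With \eqref{summary}, we get
\begin{equation}\label{reduction}
I(\om_A;\om_B)\le I(Y_A;Y_B)+C\log^2R .
\end{equation}

Suppose that one of the arcs, say $A$, has length at most $10R$. Then $Y_A$ is empty and $I(Y_A;Y_B)=0$. Also $c(B)\le c(J_1)+c(A)+c(J_2)$, so $\chi\le c(A)(c(A)+1)\le CR^2$. The theorem follows in this case. From now on both arcs are longer than $10R$.

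\emph{\textbf{Step 2.}} Remove a piece of length $R$ from both ends of $A$ and of $B$. Call the resulting closed arcs $A',B'$, and let $\La$ be their modulus. The four chords in \eqref{modulus} are now at least $R$, and each has changed by at most $2R$. Also $c(A),c(B)\ge R$. Since $2\operatorname{arsinh}\sqrt y=\log(1+y)+O(1)$, we obtain
\begin{equation}\label{Lchi}
\La=\log(1+\chi)+O(\log R),\qquad\La\le3T .
\end{equation}

The tent functions of $A$ and $B$ are supported in $A'$ and $B'$. By \eqref{summary}, together they form an admissible family. Propositions \ref{prop:clt} and \ref{prop:upper} give $I(Y_A;Y_B)\le\La/8+C$, because adding independent noise can only decrease mutual information. With \eqref{reduction} and \eqref{Lchi}, this proves the upper bound.

\emph{\textbf{Step 3.}} For the lower bound we may assume $\La\ge1$. Let $\mathfrak m$ be the M\"obius map of the pair $A',B'$, and let $b_1,b_2$ be the ends of $B'$. For $x\in A'$ write $y=\mathfrak m(x)=e^s$. M\"obius invariance gives
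$$
\frac{c(B')\,|dx|}{\dd(x,b_1)\dd(x,b_2)}=\frac{(e^\La-1)\,y\,|ds|}{(y+1)(y+e^\La)} .
$$
We have $\dd(x,b_i)\ge R$ and $c(B')\le\dd(x,b_1)+\dd(x,b_2)$, so the left side is at most $2|dx|/R$. As $1\le y\le e^\La$, the right side is at least $|ds|/7$. Thus $|s'|\le14/R$ on $A'$, and by symmetry on $B'$.

The functions $F_j$ of Proposition \ref{prop:lower} satisfy $V(F_j)\le CT^2$ and $V(F_j')\le CT^4$. By \eqref{compose}, the family of all $F_j^\pm$ is admissible. The statistics $X_{F_j^+}$ depend only on $\om_A$, and the $X_{F_j^-}$ only on $\om_B$. Data processing and Propositions \ref{prop:clt} and \ref{prop:lower} give $I(\om_A;\om_B)\ge\La/8-C\log T$. It remains to apply \eqref{Lchi}.
\end{proof}

\section{An application: The block entropy of the discrete sine process}\label{sec:sine}

\begin{theorem}\label{thm:sine}
For fixed $\rho\in(0,1)$, we have $H_\ell=\hh(\rho)\ell+\frac18\log\ell+O((\log\log\ell)^2)$, with $\hh(\rho)$ given by \eqref{rate}.
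\end{theorem}

\begin{proof}
\emph{\textbf{Step 1.}} We compare the sine process with the XX measure for $L=\ell^4$ and $N=\lfloor\rho L\rfloor$.

On a block of at most $2\ell$ consecutive sites, the kernel \eqref{ringkernel} and the sine kernel differ entrywise by $O(1/L)$. For a matrix $0<K<1$, the probability of a configuration $\om$ is $\pm\det(K-\mathbf 1_{\om^c})$, where $\mathbf 1_{\om^c}$ is the diagonal projection onto the empty sites. Take the Schur complement with respect to the sites other than $x\ne y$. It shows that the derivative in $K(x,y)$ is, up to sign, the probability of $\om$ off $\{x,y\}$ times an entry of the conditional kernel on $\{x,y\}$. That entry has modulus at most $1$. For $x=y$ the derivative is, up to sign, the probability of $\om$ off $x$.

So the moduli of the derivatives in one entry sum over $\om$ to at most $4$. Interpolating linearly between the kernels, we find that the two laws on the block are at total variation distance $O(\ell^2/L)$. Their entropies therefore differ by $O(1)$.

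\emph{\textbf{Step 2.}} Two adjacent arcs of length $\ell$ have $\chi\sim\ell/2$. Theorem \ref{thm:main} and Step 1 give
$$
I_\ell:=2H_\ell-H_{2\ell}=\tfrac18\log\ell+O((\log\log\ell)^2).
$$
Let $\hh:=\lim H_\ell/\ell$, which exists by subadditivity. Telescoping, we obtain
$$
H_\ell-\hh\ell=\sum_{k\ge0}2^{-k-1}I_{2^k\ell}=\tfrac18\log\ell+O((\log\log\ell)^2).
$$

\emph{\textbf{Step 3.}} It remains to identify $\hh$. Cut the circle into $\ell^3$ arcs of length $\ell$. By Theorem \ref{thm:main}, each has mutual information $O(\log\ell)$ with the union of the preceding ones. Hence the entropy $H(\om)$ of the XX measure satisfies $H(\om)/L=H_\ell/\ell+O(\ell^{-1}\log\ell)\to\hh$.

On the other hand, put $\rho_L:=N/L$ and $K_t:=K(x+t,x)$. By \eqref{XX},
$$
\frac{H(\om)}L=\rho_L\log L-\sum_{t=1}^{L-1}(\rho_L^2-K_t^2)\log\Big(2\sin\frac{\pi t}L\Big).
$$
Since $\prod_{t=1}^{L-1}2\sin(\pi t/L)=L$ and $\sum_{t=1}^{L-1}K_t^2=\rho_L(1-\rho_L)$, the right side equals
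$$
\rho_L(1-\rho_L)\log(2\pi)+\sum_{t=1}^{L-1}K_t^2\log\dd(t,0).
$$
By \eqref{ringkernel} and dominated convergence, this tends to \eqref{rate}.
\end{proof}

\appendix

\section{The loop equation for the circular $\beta$--ensemble}\label{app}

We use Johansson's loop equation \cite{J} as an approximate Gaussian integration by parts formula. For related uses of Stein's method, see \cite{W} and \cite{LLW}. The notation is that of Section \ref{sec:clt}.

\begin{lemma}\label{lem:beta}
Consider the circular $\beta$--ensemble. Let $f^1,\dots,f^n$, $n\le T^5$, be real trigonometric polynomials of degree at most $k_*$ with $V(f^i)\le T^5$ and $\|\Sigma\|\prec1$. Then \eqref{eta} holds.
\end{lemma}

\begin{proof}
We use the angles $\theta=2\pi x/L$. Recall that $k_*/N\le R^{-1/2}$.

\emph{\textbf{Step 1.}} Let $p_k:=\sum_je^{ik\theta_j}$. Jiang and Matsumoto \cite[Thm. 1]{JM} proved moment bounds which give $|\E|p_k|^2-2k/\beta|\le Ck^2/N$ for $1\le k\le N/2$. By rotation invariance, $\E p_k\overline{p_l}=0$ for $k\ne l$. This yields the bound on the covariances.

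\emph{\textbf{Step 2.}} We show that for every bounded $C^1$ function $g$ on $\R^n$ with bounded gradient,
\begin{equation}\label{stein}
\Big|\E X_ig(X)-\sum_l\Sigma_{il}\E\,\partial_lg(X)\Big|\prec R^{-1/2}\Big(\sup|g|+\sum_l\sup|\partial_lg|\Big).
\end{equation}

Let $\mathcal H$ be the Fourier multiplier $i\sgn k$, and put
$$
\psi:=\frac2{\beta N}\mathcal Hf^i,\qquad\Psi(\theta,\theta'):=(\psi(\theta)-\psi(\theta'))\cot\frac{\theta-\theta'}2,\qquad\nu:=\sum_j\de_{\theta_j}-\frac N{2\pi}d\theta .
$$
Checking on exponentials, we get $\int\Psi(\theta,\theta')\,d\theta'/2\pi=\mathcal H\psi(\theta)$. Also $\Psi(\theta,\theta)=2\psi'(\theta)$ and $N\int\psi\,(f^l)'\,d\theta/2\pi=\Sigma_{il}$. Integration by parts along the vector field $\sum_j\psi(\theta_j)\partial_{\theta_j}$ now gives
$$
\E X_ig(X)=\sum_l\E\Big[\partial_lg(X)\Big(\Sigma_{il}+\int\psi\,(f^l)'d\nu\Big)\Big]+\E\Big[g(X)\Big(\Big(1-\frac\beta2\Big)\int\psi'd\nu+\frac\beta4\iint\Psi\,d\nu\,d\nu\Big)\Big].
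$$
Integrate by parts against the distribution function of $\nu$ and use Lemma \ref{lem:var}. The three integrals against $\nu$ then have first absolute moments at most $CT$ times the norms
\begin{equation}\label{norms}
\|(\psi\,(f^l)')'\|_1,\qquad\|\psi''\|_1,\qquad\|\partial_\theta\partial_{\theta'}\Psi\|_1 .
\end{equation}

On polynomials of degree at most $k_*$, the operator $\mathcal H$ is convolution with the conjugate Dirichlet kernel, whose $L^1$ norm is $O(T)$. Thus $\sup|\psi|\le\|\psi'\|_1\prec1/N$. By Bernstein's inequality in $L^1$, the first two norms in \eqref{norms} are $\prec k_*/N$.

For the third, put $u:=\theta-\theta'\in[-\pi,\pi]$. The function $\cot(u/2)-2/u$ is smooth there. Hence, up to a term of norm $O(\|\psi'\|_1)$ in $L^1(d\theta)$,
$$
\partial_\theta\partial_{\theta'}\Psi=\frac2{u^2}\Big(\psi'(\theta)+\psi'(\theta-u)-2\int_0^1\psi'(\theta-tu)\,dt\Big).
$$
The bracket is the error of the trapezoidal rule. Its norm in $L^1(d\theta)$ is at most
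$$
C\min\big(|u|\,\|\psi''\|_1,\ u^2\|\psi'''\|_1\big)\le C\min\big(k_*|u|,\ k_*^2u^2\big)\|\psi'\|_1 .
$$
Integration in $u$ shows that the third norm is $\prec k_*/N$ as well. This proves \eqref{stein}.

\emph{\textbf{Step 3.}} Let $\varphi$ be a Borel function on $\R^n$ with $|\varphi|\le1$, and put $\varphi_\si(y):=\E\varphi(y+\si Z)$. The first and second partial derivatives of $\varphi_\si$ are bounded by $2\si^{-2}$. Take $G$ independent of $X$, and for $0<t<1$ set $g_i(y):=\E\,\partial_i\varphi_\si(\sqrt t\,y+\sqrt{1-t}\,G)$. Gaussian integration by parts in $G$ gives
$$
\frac d{dt}\,\E\varphi_\si(\sqrt t\,X+\sqrt{1-t}\,G)=\frac1{2\sqrt t}\sum_i\Big(\E X_ig_i(X)-\sum_l\Sigma_{il}\E\,\partial_lg_i(X)\Big).
$$
Apply \eqref{stein} and integrate in $t$. We obtain $|\E\varphi(X+\si Z)-\E\varphi(G+\si Z)|\prec R^{-1/2}$, uniformly in $\varphi$. This is the bound on the total variation distance.
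\end{proof}

\begin{thebibliography}{WVHC}

\bibitem[AR]{AR} F. C. Alcaraz and M. A. Rajabpour, Universal behavior of the Shannon mutual information of critical quantum chains, Phys. Rev. Lett. 111 (2013), 017201.

\bibitem[CL]{CL} O. Costin and J. L. Lebowitz, Gaussian fluctuation in random matrices, Phys. Rev. Lett. 75 (1995), 69--72.

\bibitem[CGO]{CGO} C. Cuenca, V. Gorin and G. Olshanski, The elliptic tail kernel, arXiv:1907.11841.

\bibitem[DE]{DE} P. Diaconis and S. N. Evans, Linear functionals of eigenvalues of random matrices, Trans. Amer. Math. Soc. 353 (2001), 2615--2633.

\bibitem[E]{E} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, Probab. Theory Related Fields 176 (2020), 737--755.

\bibitem[GY]{GY} I. M. Gelfand and A. M. Yaglom, Calculation of the amount of information about a random function contained in another such function, Amer. Math. Soc. Transl. (2) 12 (1959), 199--246.

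\bibitem[JM]{JM} T. Jiang and S. Matsumoto, Moments of traces of circular beta-ensembles, Ann. Probab. 43 (2015), 3279--3336.

\bibitem[JK]{JK} B.-Q. Jin and V. E. Korepin, Quantum spin chain, Toeplitz determinants and the Fisher--Hartwig conjecture, J. Stat. Phys. 116 (2004), 79--95.

\bibitem[J]{J} K. Johansson, On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations, Bull. Sci. Math. 112 (1988), 257--304.

\bibitem[LLW]{LLW} G. Lambert, M. Ledoux and C. Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, Ann. Probab. 47 (2019), 2619--2685.

\bibitem[LS]{LS} R. Lyons and J. E. Steif, Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination, Duke Math. J. 120 (2003), 515--575.

\bibitem[NV]{NV} J. Najnudel and B. Vir\'ag, Uniform point variance bounds in classical beta ensembles, Random Matrices Theory Appl. 10 (2021), 2150033.

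\bibitem[PW]{PW} Y. Polyanskiy and Y. Wu, \emph{Information Theory: From Coding to Learning}, Cambridge University Press, 2025.

\bibitem[S]{S} J.-M. St\'ephan, Shannon and R\'enyi mutual information in quantum critical spin chains, Phys. Rev. B 90 (2014), 045424.

\bibitem[SFMP]{SFMP} J.-M. St\'ephan, S. Furukawa, G. Misguich and V. Pasquier, Shannon and entanglement entropies of one- and two-dimensional critical wave functions, Phys. Rev. B 80 (2009), 184421.

\bibitem[W]{W} C. Webb, Linear statistics of the circular $\beta$-ensemble, Stein's method, and circular Dyson Brownian motion, Electron. J. Probab. 21 (2016), no. 25.

\bibitem[WVHC]{WVHC} M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Area laws in quantum systems: mutual information and correlations, Phys. Rev. Lett. 100 (2008), 070502.

\end{thebibliography}

\end{document}
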